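\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\cc}{\mathcal C}
\newcommand{\cf}{\mathcal F}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\co}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cx}{\mathcal X}
\newcommand{\cy}{\mathcal Y}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\bb}{{\boldsymbol\beta}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\op}{\mathsf X}
\newcommand{\eul}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Coher}{Coher}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator{\tr}{tr}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
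\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}

\begin{document}
\title[The triangulated Hopf category of a quiver]
{The triangulated Hopf category of a quiver\\ and its antipode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the analogue, for an arbitrary quiver, of Lyubashenko's
triangulated Hopf category $n_+SL(2)$. We prove the consistency equations
for its coherence isomorphisms. We construct an antipode functor and prove
that it is an autoequivalence of the whole equivariant derived category,
reversing multiplication and comultiplication.
\end{abstract}
\maketitle

\section{Introduction}
In a Hopf category, as defined by Crane and Frenkel \cite{CF}, the axioms
of a Hopf algebra become isomorphisms, which obey equations of their own.
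The guiding example is Lusztig's construction of $U_v\mathfrak n_+$ from
equivariant sheaves on spaces of quiver representations \cite{Lus}.
Lyubashenko \cite{Lyu} worked it out for $SL(2)$, that is, for the quiver
with one vertex and no arrows. He showed that on whole equivariant derived
categories the sum in the bialgebra axiom becomes a repeated extension. He
constructed the structure isomorphisms and proved the associativity and
coassociativity equations. He left the remaining consistency equations
open and did not treat the antipode. We prove the consistency equations
and construct an invertible antipode, for every finite quiver and every
field of coefficients.

We begin with the identities which are to be lifted. Let $I$ be the set of
vertices of the quiver and $\eul{-}{-}$ its Euler form. Lusztig's algebra
$H=\bigoplus_{\alpha\in\NN^I}H_\alpha$ is a bialgebra with respect to the
braiding $c=v^{-2\eul\alpha\beta}$ on $H_\alpha\otimes H_\beta$:
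\begin{equation}\label{eq-bialg}
\Delta_{\beta_1,\beta_2}\,m_{\alpha_1,\alpha_2}
=\sum_A(m_{A_{11},A_{21}}\otimes m_{A_{12},A_{22}})(1\otimes c\otimes1)
(\Delta_{A_{11},A_{12}}\otimes\Delta_{A_{21},A_{22}}).
\end{equation}
Here $A$ runs over matrices with row sums $\alpha_i$ and column sums
$\beta_r$. In total degree $n>0$ the antipode is given by Takeuchi's
formula \cite{Tak}
\begin{equation}\label{eq-takeuchi}
S=\sum_{\substack{n_1+\dots+n_k=n\\ n_1,\dots,n_k>0}}
(-1)^k\,m_{n_1,\dots,n_k}\Delta_{n_1,\dots,n_k}.
\end{equation}
It is bijective, reverses $m$ and $\Delta$, and satisfies
\begin{equation}\label{eq-axiom}
\sum_{t=0}^nm_{t,n-t}(S\otimes1)\Delta_{t,n-t}=0
=\sum_{t=0}^nm_{n-t,t}(1\otimes S)\Delta_{n-t,t}.
\end{equation}

At the level of categories $H_\alpha$ is replaced with the bounded
constructible equivariant derived category $D^{b,c}_{G_\alpha}(E_\alpha)$
of the space of representations of dimension $\alpha$. Following
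\cite{Lyu}, we include $m$ and $\Delta$ in a family of operations
$\op^\co$ with many inputs and outputs. A coherence isomorphism replaces
two rows of operations, joined by a braid, with one operation.

Our first result is that \emph{any two chains of coherence isomorphisms
leading from a given composite to a single operation give the same
isomorphism} (Theorem~\ref{thm-coher}). These isomorphisms respect the
distinguished triangles which replace the sum in \eqref{eq-bialg}. The
associativity and coassociativity equations are special cases, and so are
the triangulated forms of all four equations of Crane and Frenkel.

Our main result concerns the antipode. The terms of \eqref{eq-takeuchi}
are the vertices of a cube of functors, and we define $S$ as a shift of
its total fibre. We lift \eqref{eq-axiom} to a system of distinguished
triangles (Theorem~\ref{thm-axiom}) and construct isomorphisms
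\[
S\circ m\simeq m\circ(S\boxtimes S)\circ c,\qquad
\Delta\circ S\simeq c\circ(S\boxtimes S)\circ\Delta
\]
(Theorem~\ref{thm-reverse}). Then we prove that \emph{$S$ is an
autoequivalence of $D^{b,c}_{G_\alpha}(E_\alpha)$ for every quiver and
every $\alpha$} (Theorem~\ref{thm-equiv}). Loops and oriented cycles are
allowed. For a quiver without loops $S$ permutes the canonical basis up to
a shift. However, it does not preserve the class of all semisimple
complexes, already for the Kronecker quiver.

Let us compare this with earlier work. Operations and coherence
isomorphisms are due to Lyubashenko; he also discusses them in
\cite{Lyu2,Lyu3}, which we have not been able to consult. The lift of
\eqref{eq-bialg} itself is known. For semisimple complexes it is a direct
sum decomposition, due to Lusztig \cite{Lus}, Xiao, Xu and Zhao
\cite{XXZ}, and Fang, Lan and Xiao \cite{FLX}, and iterated by Shen and
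Xiao \cite{SX}. For arbitrary complexes it is a case of the Mackey
filtration of Bu and Hennecart \cite{BH}, who leave higher coherences as a
direction for further work. The geometry which we use for coherence comes
from Green's theorem \cite{Gre} in the form given by Dyckerhoff
\cite{Dyc}. Penney \cite{Pen} organized it into a lax bialgebra in
bispans. Gal, Gal and Kremnizer \cite{GGK} constructed the coherent
multiplication on sheaves and outlined an approach to the bialgebra
structure. Theorem~\ref{thm-coher} gives the equations on sheaves, with
the braiding, for all operations.

An antipode on the Grothendieck group of sheaves for a quiver is defined
in \cite{XXZ}. Khovanov \cite[\S3.3]{Kho} pointed out the difficulty of
lifting \eqref{eq-axiom} in the case of nilCoxeter algebras. Our cube is
modelled on the complex of Deligne and Lusztig \cite{DL} for Alvis--Curtis
duality. Cabanes and Rickard \cite{CR} proved that this complex gives a
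derived equivalence for a finite reductive group. From that theory we
borrow the plan of commuting the complex with induction by cancelling
Mackey terms in pairs. The closest results on invertibility known to us
are those of Yom Din \cite{YD}, for conjugation equivariant $D$-modules on
a reductive group, and of Dyckerhoff and Wedrich \cite{DW}, for the
cotwists of singular Soergel bimodules. These bimodules are an algebraic
model of the case $SL(2)$, so we do not claim invertibility in that case
as new. For general quivers we know of no earlier antipode functor.

The equations of Theorem~\ref{thm-coher} are, as in \cite{Lyu}, equations
between morphisms of triangulated functors. We do not construct higher
homotopies between them, nor do we study further equations for the
isomorphisms of Theorem~\ref{thm-reverse}.

\numberwithin{equation}{subsection}

\section{Preliminaries}
\subsection{Equivariant derived categories}
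Fix a field $\kk$. By a \emph{stack} we mean a finite disjoint union of
quotients $[X/G]$ of complex varieties by linear algebraic groups.
Nilpotents play no role for sheaves, and all stacks, including fibre
products, are given the reduced structure. We denote by $D(\cx)$ the
stable $\infty$-category of bounded constructible complexes of
$\kk$-vector spaces on $\cx$. The homotopy category of $D([X/G])$ is the
category $D^{b,c}_G(X)$ of Bernstein and Lunts \cite{BL}. Its $\Hom$
spaces are finite-dimensional. We need the enhancement in order to take
fibres (shifted cones) of morphisms of functors. Shifts and relative
dimensions may depend on the connected component.

An object is a \emph{repeated extension} of a list of objects if it has a
finite filtration with these subquotients. Let $\Sigma$ be a finite set. A
\emph{cube} is a functor $J\mapsto C_J$ on the poset of subsets of
$\Sigma$. Its \emph{total fibre} is
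$\tfib C=\fib(C_\emptyset\to\lim_{J\ne\emptyset}C_J)$. For each
$j\in\Sigma$ there is a distinguished triangle
\begin{equation}\label{eq-tfib}
(\tfib_{J\ni j}C_J)[-1]\to\tfib C\to\tfib_{J\not\ni j}C_J\to
\end{equation}
involving two opposite faces of the cube. Thus $\tfib C$ is a repeated
extension of the $C_J[-|J|]$. It vanishes if all edges
$C_J\to C_{J\cup\{j\}}$ in one direction $j$ are invertible.

\subsection{Equivariant derived functors}
We use the formalism of six functors on stacks, see \cite{BL,LZ,HM}.
Let us list the standard facts which we need.

\subsubsection{Base change}\label{sec-bc}
A morphism $f$ is called \emph{safe} if the induced homomorphisms of
automorphism groups of points have unipotent kernels. Then $f_*$ and $f_!$
preserve bounded constructible complexes. We take direct images only along
safe morphisms. Proper morphisms are assumed representable; for them
$f_!=f_*$. The base change isomorphisms make
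\[
(\cx\xleftarrow{\sigma}Z\xrightarrow{\tau}\cy)\longmapsto\tau_!\sigma^*
\]
a pseudofunctor on correspondences, which are composed by fibre products.

\subsubsection{The trace}\label{sec-trace}
Let $h$ be smooth and safe, of relative dimension $d$, possibly negative.
Put $h_\sharp=h_![2d]$. Integration along the fibres gives a morphism
$\tr_h:h_\sharp h^*\to\Id$, which is the counit of an adjunction
$h_\sharp\dashv h^*$. Traces are transitive in $h$. If $h'$ is the
pull-back of $h$ along $g$, then base change identifies $g^*\tr_h$ with
$\tr_{h'}g^*$, and $\tr_hg_!$ with $g_!\tr_{h'}$.

We call $h$ \emph{acyclic} if, moreover, $\tr_h$ is invertible. This can
be checked on fibres, and is stable under composition and base change. For
acyclic $h$ the functor $h^*$ is fully faithful and $h_!h^*$ is a shift.
Hence $h_!$ inverts the unit $K\to h^*h_\sharp K$ and detects isomorphisms
between objects in the essential image of $h^*$.

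Our acyclic morphisms come from the following example. Let $G\to G'$ be a
surjection with unipotent kernel $U$, and let $E\to E'$ be an equivariant
linear surjection of representations with kernel of dimension $r$. Then
$[E/G]\to[E'/G']$ is smooth with fibres $[\mathbb A^r/U]$. So it is
acyclic, of relative dimension $r-\dim U$.

\subsubsection{Hyperbolic localization}\label{sec-braden}
Let $\CC^\times$ act linearly on $E$. Let $E^+$, $E^-$, $E^0$ be the sums
of the weight spaces of non-negative, non-positive and zero weight, with
inclusions $i^\pm:E^\pm\to E$ and projections $\pi^\pm:E^\pm\to E^0$.
Braden's theorem \cite{Bra} gives a natural isomorphism
\[
\pi^+_*i^{+!}K\simeq\pi^-_!i^{-*}K
\]
for $\CC^\times$-equivariant $K$; see \cite[\S2.10]{Ach} for arbitrary
coefficients. It is made of adjunction and base change morphisms, whose
invertibility can be checked after forgetting equivariance. So it holds
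equivariantly for any group acting linearly on $E$ which contains this
$\CC^\times$ in its centre.

\section{The Hopf category of a quiver}
\subsection{Setup and notations}
Let $Q$ be a finite quiver with vertex set $I$. For
$\alpha,\beta\in\NN^I$ put
\[
|\alpha|=\sum_{x\in I}\alpha(x),\qquad
\eul\alpha\beta=\sum_{x\in I}\alpha(x)\beta(x)
-\sum_{x\to y}\alpha(x)\beta(y).
\]
The stack of representations of dimension $\alpha$ is
$\cm_\alpha=[E_\alpha/G_\alpha]$, where
\[
E_\alpha=\bigoplus_{x\to y}\Hom(\CC^{\alpha(x)},\CC^{\alpha(y)}),\qquad
G_\alpha=\prod_xGL(\alpha(x)).
\]
For a non-empty sequence $\ba=(\alpha_1,\dots,\alpha_k)$ with sum $\nu$
put $\cm_\ba=\prod_i\cm_{\alpha_i}$. Let $\cf_\ba$ be the stack of
representations $M$ with a flag of subrepresentations
$0=F_0\subset\dots\subset F_k=M$ such that $\gr^F_iM=F_i/F_{i-1}$ has
dimension $\alpha_i$. It is the quotient of the space of block triangular
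representations by the group of block triangular matrices. We have
morphisms
\[
\cm_\ba\xleftarrow{\ q\ }\cf_\ba\xrightarrow{\ p\ }\cm_\nu,
\qquad q(M,F)=\gr^FM,\quad p(M,F)=M.
\]
Here $p$ is projective. By \ref{sec-trace}, $q$ is acyclic of relative
dimension
\[
d(\ba)=-\sum_{i>i'}\eul{\alpha_i}{\alpha_{i'}}.
\]

Let $\ba$ be the concatenation of sequences $\ba^1,\dots,\ba^k$, and let
$\bar\ba$ be the sequence of their sums. To refine a flag is to choose
flags in its subquotients. Therefore
\begin{equation}\label{eq-refine}
\cf_\ba=\cf_{\bar\ba}\times_{\cm_{\bar\ba}}\prod_i\cf_{\ba^i},\qquad
d(\ba)=d(\bar\ba)+\sum_id(\ba^i).
\end{equation}

\subsection{Correspondences and braiding}
We do not need a tensor product of categories, because our functors come
with presentations which can be multiplied. A \emph{correspondence of
weight $n$} is a diagram $\cx\xleftarrow\sigma Z\xrightarrow\tau\cy$ with
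$\tau$ safe, together with an integer $n$. Its functor is
$\tau_!\sigma^*[2n]$, and we denote the two by the same symbol.
Composition is given by fibre product and $\boxtimes$ by direct product.
In both cases weights are added. The shifts are even, so no signs arise.

Let $(Z',n')$ and $(Z,n)$ be correspondences from $\cx$ to $\cy$. A
\emph{contraction} is an acyclic morphism $h:Z'\to Z$ over
$\cx\times\cy$ of relative dimension $n'-n$. It gives an isomorphism of
their functors
\[
[h]:(\tau h)_!(\sigma h)^*[2n']\simeq\tau_!h_\sharp h^*\sigma^*[2n]
\xrightarrow{\ \tr_h\ }\tau_!\sigma^*[2n].
\]

\begin{lemma}\label{lem-contr}
The isomorphism $[h]$ depends only on the isomorphism class of $h$ over
$\cx\times\cy$, and $[hh']=[h][h']$. If $\tilde h$ is obtained from $h$ by
composing with a correspondence on either side, then $[\tilde h]$ is
obtained from $[h]$ by composing with its functor.
\end{lemma}

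\begin{proof}
The first two claims are the invariance and the transitivity of the trace.
In the last claim $\tilde h$ is the pull-back of $h$ along a projection
$g$ of a fibre product to $Z$. By \ref{sec-bc} the claim reduces to
$g^*\tr_h=\tr_{\tilde h}g^*$ if the new correspondence is applied last,
and to $\tr_hg_!=g_!\tr_{\tilde h}$ if it is applied first.
\end{proof}

The \emph{braiding}
$c_{\alpha,\beta}:D(\cm_\alpha\times\cm_\beta)\to
D(\cm_\beta\times\cm_\alpha)$ is the graph of the transposition, taken
with weight $-\eul\alpha\beta$.

\subsection{Operations}
Let $\ba$ and $\bb$ be sequences with the same sum $\nu$. The stack
$Z_{\ba,\bb}=\cf_\ba\times_{\cm_\nu}\cf_\bb$ classifies representations
with two flags $(M,F,F')$. For a locally closed substack
$\co\subset Z_{\ba,\bb}$ the \emph{operation} $\op^\co$ with inputs $\ba$
and outputs $\bb$ is the correspondence
\[
\cm_\ba\xleftarrow{\ \gr^F\ }\co\xrightarrow{\ \gr^{F'}\ }\cm_\bb
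\qquad\text{of weight }d(\bb).
\]
Taking $\co=Z_{\ba,\bb}$ with a single output or a single input we obtain
\emph{multiplication} and \emph{comultiplication}
\[
m_\ba=p_*q^*,\qquad\Delta_\bb=q_\sharp p^*.
\]
Notice that $\Delta_\ba$ is left adjoint to $m_\ba$, and that
$m_{(\alpha)}=\Delta_{(\alpha)}=\Id$. The unit and the counit come from
$\cm_0=pt$.

Let $U\subset Z_{(\alpha,\beta),(\beta,\alpha)}$ be the open substack
$F_1\cap F'_1=0$. On it $M=F_1\oplus F_1'$, so
$U\simeq\cm_\alpha\times\cm_\beta$. Since
$d(\beta,\alpha)=-\eul\alpha\beta$, we get
\begin{equation}\label{eq-open}
\op^U=c_{\alpha,\beta}.
\end{equation}

If $Q$ has one vertex and no arrows, then $\cf_\ba=[pt/P_\ba]$ for a
parabolic subgroup $P_\ba$, and
$Z_{\ba,\bb}=[P_\bb\backslash GL(\nu)/P_\ba]$. The functor $q^*$ is an
equivalence, and its inverse $q_\sharp$ is restriction to the Levi
subgroup. So we recover the operations of \cite{Lyu}, as well as the
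braiding $[-2kl]$ used there.

\subsection{The coherence isomorphism}
Let $A=(A_{ir})$ be a $k\times l$ matrix with entries in $\NN^I$. Denote
its rows by $A_{i\bullet}$, its columns by $A_{\bullet r}$, and the
sequences of row and column sums by $\bar\ba$ and $\bar\bb$. Let
$Z^A\subset Z_{\bar\ba,\bar\bb}$ be the locally closed substack where
$\gr^{F'}_r\gr^F_iM\simeq\gr^F_i\gr^{F'}_rM$ has dimension $A_{ir}$. Put
\[
\cm_A=\prod_{i,r}\cm_{A_{ir}},\qquad
\cR_A=\prod_i\cf_{A_{i\bullet}},\qquad
\cc_A=\prod_r\cf_{A_{\bullet r}}.
\]
Each of the two flags induces flags on the subquotients of the other.
This defines a morphism $h_A:Z^A\to\cR_A\times_{\cm_A}\cc_A$. The next
lemma is the geometric content of Green's theorem, cf.\
\cite{Lus,Dyc,BH}.

\begin{lemma}\label{lem-green}
The morphism $h_A$ is acyclic of relative dimension
\[
e(A)=-\sum_{i>i',\ r>r'}\eul{A_{ir}}{A_{i'r'}}.
\]
\end{lemma}

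\begin{proof}
Two flags in an $I$-graded vector space have a common splitting
$V=\bigoplus V^{ir}$. Hence $Z^A=[E/G]$, where $E$ and $G$ consist of the
representations and of the invertible graded maps whose only non-zero
blocks are $V^{ir}\to V^{i'r'}$ with $i\ge i'$ and $r\ge r'$. The stacks
$\cR_A$, $\cc_A$ and $\cm_A$ have similar presentations, with the further
condition $i=i'$, $r=r'$, or both. The groups of the first two surject
onto the group of the third. So the target of $h_A$ is $[E'/G']$, where
$E'$ and $G'$ are the fibre products of the spaces and of the groups. The
maps $E\to E'$ and $G\to G'$ delete the blocks with $i>i'$ and $r>r'$.
They are surjective and the second has unipotent kernel. Now apply
\ref{sec-trace}.
\end{proof}

Suppose that we are given locally closed substacks
$\co'_i\subset Z_{\ba^i,A_{i\bullet}}$ and
$\co''_r\subset Z_{A_{\bullet r},\bb^r}$. Consider the composite
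\begin{equation}\label{eq-block}
(\op^{\co''_1}\boxtimes\dots\boxtimes\op^{\co''_l})\circ c_A\circ
(\op^{\co'_1}\boxtimes\dots\boxtimes\op^{\co'_k}).
\end{equation}
Here $c_A$ is the minimal positive braid which changes the order of the
entries of $A$ by rows to their order by columns. Its weight is
\[
b(A)=-\sum_{i<i',\ r>r'}\eul{A_{ir}}{A_{i'r'}}.
\]
The stack of \eqref{eq-block} is
$Y=\prod_i\co'_i\times_{\cm_A}\prod_r\co''_r$.

Let $\ba$ and $\bb$ be the concatenations of the $\ba^i$ and of the
$\bb^r$. Let $\tilde Z^A\subset Z_{\ba,\bb}$ be the preimage of $Z^A$
under coarsening of both flags. Passing to the subquotients of the coarse
flags gives a morphism
\[
\tilde Z^A\to\prod_iZ_{\ba^i,A_{i\bullet}}\times_{\cm_A}
\prod_rZ_{A_{\bullet r},\bb^r}.
\]
By \eqref{eq-refine} it is a pull-back of $h_A$. Define
$\co\subset Z_{\ba,\bb}$ as the preimage of $Y$. Then $h:\co\to Y$ is
acyclic of relative dimension $e(A)$. Splitting the sum
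$d(\bar\bb)=-\sum_{r>r'}\sum_{i,i'}\eul{A_{ir}}{A_{i'r'}}$ according to
the sign of $i-i'$, we find
\[
d(\bb)=e(A)+\Bigl(\sum_id(A_{i\bullet})+b(A)+\sum_rd(\bb^r)\Bigr).
\]
The expression in brackets is the weight of \eqref{eq-block}. So $h$ is a
contraction.

\begin{definition}
The \emph{coherence isomorphism} from \eqref{eq-block} to $\op^\co$ is
$\Coher=[h]^{-1}$.
\end{definition}

If all operations are multiplications, this is the associativity
isomorphism. If all are comultiplications, it is the coassociativity
isomorphism. Two further cases are
\begin{equation}\label{eq-sides}
\Delta_\bb m_\ba\simeq\op^{Z_{\ba,\bb}},\qquad
(\boxtimes_rm_{A_{\bullet r}})\,c_A\,(\boxtimes_i\Delta_{A_{i\bullet}})
\simeq\op^{Z^A}.
\end{equation}
For $SL(2)$ our isomorphism has the same source and target as that of
\cite{Lyu}, and both are made of base changes and integration over affine
fibres. We work with the definition above and do not compare the two term
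by term.

\subsection{The coherence equations}
A \emph{network} $\Gamma$ is a composite of $\boxtimes$-products of
operations and braidings. It has a directed graph. A vertex $v$ is an
operation $\op^{\co_v}$, and an edge is a strand labelled by a dimension
vector. The inputs and outputs of each vertex, and of the whole graph, are
ordered. The stack $Z_\Gamma$ of the composite correspondence classifies
the following data: a point of $\co_v$ for each vertex, a representation
for each edge, and identifications of the latter with the appropriate
subquotients at the ends of the edge.

Thus $Z_\Gamma$ depends only on the graph, and crossings affect only the
weight. We identify networks which have the same weight and the same
graph, up to insertion of identity vertices. This takes care of the
interchange law, the braid relations and the naturality of $c$.

A \emph{reduction} $\Gamma\to\Gamma'$ replaces a block \eqref{eq-block} of
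$\Gamma$ with $\op^\co$. It comes with a contraction
$Z_{\Gamma'}\to Z_\Gamma$, hence with an isomorphism of functors. By
Lemma~\ref{lem-contr} this is $\Coher$ applied inside the composite. A
network is \emph{reducible} if a chain of reductions leads from it to a
single operation.

\begin{theorem}[The coherence equations]\label{thm-coher}
All chains of reductions from a network $\Gamma$ to a single operation end
in the same operation and give the same isomorphism of functors.
Consequently, every diagram of reductions between reducible networks
commutes.
\end{theorem}

\begin{proof}
Let $\Gamma$ have inputs $\ba$ and outputs $\bb$. For
$(M,F,F')\in Z_{\ba,\bb}$ put $M^{i,r}=F_i\cap F'_r$. For a rectangle of
integer points $R=(i_0,i_1]\times(r_0,r_1]$ put
\[
M_R=M^{i_1,r_1}/(M^{i_0,r_1}+M^{i_1,r_0}).
\]
Its dimension is expressed through the four \emph{corners} of $R$:
\begin{equation}\label{eq-corners}
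\dim M_R=\dim M^{i_1,r_1}-\dim M^{i_0,r_1}-\dim M^{i_1,r_0}
+\dim M^{i_0,r_0}.
\end{equation}
The representation $M_R$ inherits two flags. Let $R'\subset R$ be a
rectangle with upper corner $(i,r)$. A common splitting of $F$ and $F'$
shows that $(M_R)_{R'}$ and $M_{R'}$ are quotients of $M^{i,r}$ by the
same subspace. This gives isomorphisms
\begin{equation}\label{eq-zass}
(M_R)_{R'}\simeq M_{R'}.
\end{equation}
They are transitive for $R''\subset R'\subset R$, because an isomorphism
compatible with two given surjections is unique.

For a vertex or an edge $x$ of $\Gamma$ let $R(x)$ be the set of pairs
$(i,r)$ such that some directed path from the $i$-th input to the $r$-th
output passes through $x$. Fix a chain of reductions from $\Gamma$ to
$\op^\co$. We prove the following by induction on its length.
\begin{enumerate}
\item[(a)] Each $R(x)$ is a rectangle. For a vertex $v$, the rectangles of
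its incoming edges are obtained, in their order, by cutting the first side
of $R(v)$ into intervals. Those of its outgoing edges are obtained by
cutting the second side.
\item[(b)] A point $(M,F,F')$ lies in $\co$ if and only if $\dim M_{R(e)}$
is the label of $e$ for each edge $e$, and $M_{R(v)}\in\co_v$ for each
vertex $v$. Here $M_{R(v)}$ carries the flags given by the cuts in (a).
\item[(c)] For each corner $(i,r)$ of each $R(x)$ the dimension of
$M^{i,r}$ is constant on $\co$, so the $M_{R(x)}$ are families of
representations over $\co$. The composite contraction $\co\to Z_\Gamma$ is
isomorphic, over $\cm_\ba\times\cm_\bb$, to $M\mapsto(M_{R(x)})_x$ with
the identifications \eqref{eq-zass}.
\end{enumerate}

For a chain of length zero this is clear, and insertion of identity
vertices changes nothing. Let $\Gamma\to\Gamma'$ be the first reduction,
and assume (a)--(c) for $\Gamma'$. The graph of $\Gamma$ is obtained from
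that of $\Gamma'$ by replacing a vertex $v$ with vertices $v'_s$, $v''_t$
and edges $e_{st}:v'_s\to v''_t$. In this block every input is joined to
every output. Hence the old sets $R(x)$ do not change. The set $R(v'_s)$
is the union of the rectangles of the incoming edges of $v'_s$, and
$R(v''_t)$ is the union of those of the outgoing edges of $v''_t$.
Finally, $R(e_{st})=R(v'_s)\cap R(v''_t)$. This proves (a).

By the definition of $\co_v$ and by \eqref{eq-zass}, the condition
$M_{R(v)}\in\co_v$ says that $\dim M_{R(e_{st})}=A_{st}$,
$M_{R(v'_s)}\in\co'_s$ and $M_{R(v''_t)}\in\co''_t$. This proves (b).

Let $(i_0,r_0)$ be the lower corner of $R(v)$, and let $(i,r)$ be a new
corner. Apply \eqref{eq-corners} to $(i_0,i]\times(r_0,r]$. The left hand
side is a sum of entries of $A$, and the three other corners are old. So
$\dim M^{i,r}$ is constant. The contraction $Z_{\Gamma'}\to Z_\Gamma$
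replaces $M_{R(v)}$ with its subquotients for the new rectangles. Now (c)
follows from the transitivity of \eqref{eq-zass}.

Statements (b) and (c) describe $\co$ and the contraction
$\co\to Z_\Gamma$ in terms of the graph of $\Gamma$ alone. By
Lemma~\ref{lem-contr} the isomorphism does not depend on the chain. So
each reducible network has a canonical isomorphism to an operation, and
reductions between reducible networks commute with these isomorphisms.
\end{proof}

\subsection{Distinguished triangles}
Let $\co_1\subset\co$ be open with closed complement $\co_2$. The standard
triangle of this decomposition gives a distinguished triangle of functors
\begin{equation}\label{eq-triangle}
\op^{\co_1}\to\op^\co\to\op^{\co_2}\to.
\end{equation}
The stack $Z_{\ba,\bb}$ has a filtration by closed substacks whose
successive differences are the $Z^A$. So, by \eqref{eq-sides}, the left
hand side of \eqref{eq-bialg} is a repeated extension of the terms on the
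right.

\begin{proposition}\label{pro-triangle}
Decompose one of the parameters $\co'_i$, $\co''_r$ in \eqref{eq-block}
into an open and a closed part. Then $\co$ is decomposed accordingly, and
the three coherence isomorphisms form an isomorphism of distinguished
triangles.
\end{proposition}

\begin{proof}
Taking preimages we get decompositions of $Y$ and of $\co$. By base
change, the triangle of composites \eqref{eq-block} comes from the
standard triangle on $Y$. The functor $h^*$ takes it to the standard
triangle on $\co$. The trace $\tr_h$ is a morphism of exact functors, so
it gives a morphism of triangles. By \ref{sec-trace} its components on the
open and on the closed part are the traces of the restrictions of $h$.
\end{proof}

The four equations of Crane and Frenkel concern composites for which the
numbers of inputs and outputs are $(4,1)$, $(1,4)$, $(3,2)$ and $(2,3)$.
The first two are diagrams of reductions as they stand. In the other two,
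direct sums are replaced with repeated extensions, and there is one
equation for each $3\times2$ or $2\times3$ matrix $A$. It compares the
subquotients indexed by $A$, which are networks reducible to $\op^{Z^A}$.
By Proposition~\ref{pro-triangle} the isomorphisms induced between them
are reductions or their inverses. So all four equations follow from
Theorem~\ref{thm-coher}.

One cannot return to direct sums, even on semisimple complexes. For
$SL(2)$ the graded bimodule
\[
\Ext^\bullet(\kk,\Delta_\bb m_\ba\kk)=
H^\bullet(\cm_\bb)\otimes_{H^\bullet(\cm_\nu)}H^\bullet(\cm_\ba)
\]
is generated by $1$, hence is indecomposable; this is familiar from
singular Soergel bimodules \cite{Wil}. A natural splitting commuting with
shifts would decompose it.

\subsection{The antipode}
Put $\cm_n=\bigsqcup_{|\alpha|=n}\cm_\alpha$. We define $S$ together with
its products such as $S\boxtimes1$ and $S\boxtimes S$. Let $\cx$ be a
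product of stacks $\cm_n$ with $n\ge1$, in which $k$ factors are declared
\emph{active}. Let $\Sigma=\Sigma(\cx)$ be the disjoint union, over the
active factors $\cm_n$, of the sets $\{1,\dots,n-1\}$.

For $J\subset\Sigma$ let $\cf_J$ classify a point of $\cx$ together with a
flag of subrepresentations in each active factor, the total dimensions of
the proper non-zero steps being given by $J$. As before we have
\[
\cx_J\xleftarrow{\ q_J\ }\cf_J\xrightarrow{\ p_J\ }\cx,\qquad
m_J=p_{J*}q_J^*,\quad\Delta_J=q_{J\sharp}p_J^*.
\]
Here $\cx_J$ is obtained by cutting the active factors at the elements of
$J$. We declare all the pieces active. Thus $\cx_J$ has $k+|J|$ active
factors and $\Sigma(\cx_J)=\Sigma\setminus J$. For $J\subset J'$ denote by
$\cf^J_{J'}$ the stack of flags of type $J'\setminus J$ over $\cx_J$. By
\eqref{eq-refine} the square in the diagram
\begin{equation}\label{eq-square}
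\begin{CD}
\cf_{J'}@>u>>\cf^J_{J'}@>\bar q>>\cx_{J'}\\
@VfVV@VV\bar pV@.\\
\cf_J@>q_J>>\cx_J
\end{CD}
\end{equation}
is cartesian. Vertical arrows are proper, horizontal arrows are acyclic,
and $\bar qu=q_{J'}$.

Let $\cl_J\subset D(\cf_J)$ be the essential image of $q_J^*$. It is a
reflective subcategory, with reflection $L_J=q_J^*q_{J\sharp}$. Base
change in \eqref{eq-square} gives $f_*\cl_{J'}\subset\cl_J$. We now use
sheaves on the diagram of stacks $\cf_\bullet$, see
Appendix~\ref{sec-diag}. By Lemma~\ref{lem-reflect} the functors $L_J$
assemble to a reflection $\eta:\Id\to L$ of $D(\cf_\bullet)$. For
$K\in D(\cx)$ we obtain a cube in $D(\cx)$
\[
T_\cx K=p_{\bullet*}Lp_\bullet^*K,\qquad(T_\cx K)_J=m_J\Delta_JK.
\]

\begin{definition}
Put $S_\cx=(\tfib T_\cx)[-k]$. The \emph{antipode} $S$ is the identity on
$D(\cm_0)$ and is $S_\cx$ for $\cx=\cm_n$ with its factor active.
\end{definition}

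The antipode preserves each summand $D(\cm_\alpha)$. On the Grothendieck
group it acts by \eqref{eq-takeuchi}. By the K\"unneth formula and
Lemma~\ref{lem-reflect}, the exterior product of the reflections of
$p_\bullet^*K$ and $p_\bullet^*K'$ is the reflection of
$p_\bullet^*(K\boxtimes K')$. Hence
\begin{equation}\label{eq-kunneth}
S_{\cx\times\cx'}(K\boxtimes K')\simeq S_\cx K\boxtimes S_{\cx'}K'.
\end{equation}
Accordingly we also write $S_\cx$ as a $\boxtimes$-product, with $S$ in
the active places and $1$ in the others.

\begin{lemma}\label{lem-face}
Fix $J\subset\Sigma$. Restrict the diagram $\cf_\bullet$ to the face
$\{J'\mid J'\supset J\}$ and let $f:\cf_\bullet\to\cf_J$ be the
projection. For $K\in D(\cf_J)$ there is a natural isomorphism of cubes
\[
f_*Lf^*K\simeq q_J^*\,T_{\cx_J}(q_{J\sharp}K).
\]
\end{lemma}

\begin{proof}
Regard \eqref{eq-square} as a square of diagrams indexed by $J'$. Put
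$\bar K=q_{J\sharp}K$. The two units give morphisms
\[
f^*K\to f^*q_J^*\bar K\simeq u^*\bar p^*\bar K\to u^*L\bar p^*\bar K,
\]
where the last $L$ refers to $\cx_J$. The $J'$-th term of the target lies
in $\cl_{J'}$. In this term the first arrow is inverted by $u_!$, since
$u_!f^*\simeq\bar p^*q_{J!}$. The second is inverted by $\bar q_!u_!$,
since $u_!u^*$ is a shift. So $L_{J'}$ inverts the composite, and
$Lf^*K\simeq u^*L\bar p^*\bar K$ by Lemma~\ref{lem-reflect}. It remains to
apply $f_*$ and to use $f_*u^*\simeq q_J^*\bar p_*$.
\end{proof}

\begin{theorem}[The antipode axiom]\label{thm-axiom}
For $n\ge1$ there are endofunctors $\Phi_{-1},\Phi_0,\dots,\Phi_n$ of
$D(\cm_n)$ with $\Phi_{-1}=\Phi_n=0$ and distinguished triangles
\[
m_{t,n-t}(S\boxtimes1)\Delta_{t,n-t}\to\Phi_t\to\Phi_{t-1}\to,
\qquad0\le t\le n.
\]
The same holds for the functors $m_{n-t,t}(1\boxtimes S)\Delta_{n-t,t}$.
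\end{theorem}

\begin{proof}
For $0\le t<n$ let $\Phi_t$ be the total fibre of the restriction of
$T_{\cm_n}$ to subsets of $\{1,\dots,t\}$. Then $\Phi_0=\Id$ and
$\Phi_{n-1}=S[1]$, which settles $t=0$ and $t=n$. For $0<t<n$ use
\eqref{eq-tfib} with $j=t$. Apply Lemma~\ref{lem-face} with $J=\{t\}$ to
$p_J^*K$. It shows that the face of sets containing $t$ has total fibre
$m_{t,n-t}(S\boxtimes1)\Delta_{t,n-t}K[1]$, as required. For the second
statement use subsets of $\{n-t,\dots,n-1\}$.
\end{proof}

\subsection{Reversal of multiplication and comultiplication}
Fix an active factor $\cm_n$ of $\cx$ and integers $a,b\ge1$ with $a+b=n$.
We view $1,\dots,n-1$ as elements of $\Sigma$ and write $a$ for $\{a\}$ in
subscripts. Braiding the two pieces of $\cm_n$ gives equivalences
$c_a:D(\cx_a)\to D(\cx_b)$ and $c_b:D(\cx_b)\to D(\cx_a)$. Consider the
diagram of stacks $Z_\bullet$ with proper projections
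\[
\cf_J\xleftarrow{\ s_J\ }Z_J=\cf_J\times_\cx\cf_a
\xrightarrow{\ r_J\ }\cf_a.
\]

In the chosen factor a point of $Z_J$ has a subrepresentation $W$ of total
dimension $a$ and a flag. We now index the steps $F_j$ of this flag by
their total dimensions $0=j_0<j_1<\dots<j_l=n$. Let $W$ induce in
$F_{j_t}/F_{j_{t-1}}$ a subrepresentation of total dimension $a_t$ and
codimension $b_t$. We assign to the point the \emph{word}
\[
w=0^{a_1}1^{b_1}0^{a_2}1^{b_2}\cdots0^{a_l}1^{b_l}
\]
with $a$ zeros and $b$ ones. Let $Z_J^w$ be the locus of points with word
$w$. Denote by $w(j)$ the number of zeros among the first $j$ letters.
Writing $|\cdot|$ for total dimension, we have
\begin{equation}\label{eq-word}
w(j)=\min\bigl(|W\cap F_{j_t}|,\ |W\cap F_{j_{t-1}}|+j-j_{t-1}\bigr),
\qquad j_{t-1}\le j\le j_t.
\end{equation}

Write $w\ge w'$ if $w(j)\ge w'(j)$ for all $j$. By \eqref{eq-word} the
word of a point is upper semicontinuous. It is the largest word with
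$w(j_t)=|W\cap F_{j_t}|$ for all $t$, so it can only increase when steps
of the flag are forgotten. List all words as $w_1,w_2,\dots$ with larger
words first. Then the unions $Z_J^{w_1}\cup\dots\cup Z_J^{w_t}$ are closed
and form subdiagrams of $Z_\bullet$. The last word is $1^b0^a$. It is the
only word which does not contain $01$.

\begin{lemma}\label{lem-pair}
Let $w$ have the letters $0,1$ in places $j,j+1$. Let $j\notin J$ and
$J'=J\cup\{j\}$.
\begin{enumerate}
\item[(i)] The projection $Z_{J'}\to Z_J$ restricts to an isomorphism
$Z^w_{J'}\to Z^w_J$.
\item[(ii)] In the notation of \eqref{eq-square} put
\[
\phi=us_{J'}:Z^w_{J'}\to\cf^J_{J'},\qquad
\psi=q_ar_{J'}:Z^w_{J'}\to\cx_a.
\]
Then $\phi_!\psi^*$ takes values in the essential image of $\bar q^*$, and
$\psi_!\phi^*$ inverts every morphism inverted by $\bar q_!$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w$ has the letters $1,0$ in places $i,i+1$ for some $i\notin J$, then
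$i\ne j$ and both strata are empty. Otherwise the strata are defined by
$|W\cap F_i|=w(i)$ for all steps $F_i$ of the flag. Let $j_t$ refer to
$J$, and let $j_{t-1}<j<j_t$. The corresponding part of $w$ is
$0^{j-j_{t-1}}1^{j_t-j}$. So the condition on $F_j$ says that the
subrepresentation of $F_{j_t}/F_{j_{t-1}}$ induced by $W$ equals
$F_j/F_{j_{t-1}}$. Thus
\begin{equation}\label{eq-Fj}
F_j=F_{j_{t-1}}+W\cap F_{j_t}.
\end{equation}
The dimensions involved are constant on $Z_J^w$, so this formula defines
the inverse morphism. This proves (i).

For (ii) assume first that $\cx=\cm_n$. The components of the dimension
vector of $W\cap F_i$ are upper semicontinuous, and on $Z_J^w$ their sum
is constant. Hence $Z_J^w$ is a disjoint union of open and closed
substacks $Z^A$, where $A$ has $l$ rows and two columns. It suffices to
treat one of them. Let $\cR'$ be obtained from $\cR_A$ by replacing the
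factor $\cf_{A_{t\bullet}}$ with $\cm_{A_{t\bullet}}$. Forgetting the
flags in the other factors gives $\cR'\to\cx_{J'}$, and
\[
\cR_A=\cf^J_{J'}\times_{\cx_{J'}}\cR'.
\]
Put $\cy=\cR'\times_{\cm_A}\cc_A$. It has morphisms
$y:\cy\to\cR'\to\cx_{J'}$ and $z:\cy\to\cc_A\to\cx_a$. The acyclic
morphism of Lemma~\ref{lem-green} takes the form
\[
h_A:Z^A\to\cf^J_{J'}\times_{\cx_{J'}}\cy.
\]
By \eqref{eq-Fj} its first component is $\phi$. Its second component
followed by $z$ is $\psi$. Since $h_{A!}h_A^*$ is a shift, base change
gives, up to this shift,
\[
\phi_!\psi^*\simeq\bar q^*y_!z^*,\qquad
\psi_!\phi^*\simeq z_!y^*\bar q_!.
\]
Both claims follow.

In general $\cx=\cm_n\times\cx'$ and $J=J_1\sqcup J_2$ accordingly. Then
$Z^A$ and $\cy$ are multiplied by the flag stack $\cf_{J_2}$ of $\cx'$,
while $\cf^J_{J'}$ and $\cx_{J'}$ are multiplied by $\cx'_{J_2}$. The
morphisms $y$, $z$, $h_A$ are multiplied by $q_{J_2}$, $p_{J_2}$ and the
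identity. The same two formulas result.
\end{proof}

\begin{theorem}\label{thm-reverse}
There are isomorphisms of functors
\begin{align}
S_\cx\,m_a&\simeq m_b\,S_{\cx_b}\,c_a,\label{eq-Sm}\\
\Delta_a\,S_\cx&\simeq c_b\,S_{\cx_b}\,\Delta_b.\label{eq-DS}
\end{align}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-filter} each $N\in D(Z_\bullet)$ is functorially a
repeated extension of diagrams $N^w$, where $N_J^w$ is $N_J|_{Z^w_J}$
extended by zero. For both formulas we shall show that only the word
$w_*=1^b0^a$ contributes to the total fibre. The stratum $Z_J^{w_*}$ is
empty if $b\notin J$. If $b\in J$, it is the preimage, under the proper
projection $g:Z_J\to Z_b$, of the open substack $\iota:U\to Z_b$ given by
$W\cap F_b=0$. By \eqref{eq-open},
\begin{equation}\label{eq-cc}
q_{b\sharp}s_{b*}\,\iota_!\iota^*\,r_b^*q_a^*\simeq c_a,\qquad
q_{a\sharp}r_{b*}\,\iota_!\iota^*\,s_b^*q_b^*\simeq c_b.
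\end{equation}

\emph{Proof of \eqref{eq-Sm}.} Let $K\in D(\cx_a)$ and
$N=r_\bullet^*q_a^*K$. By proper base change
$T_\cx m_aK\simeq p_{\bullet*}Ls_{\bullet*}N$. This cube is a repeated
extension of the cubes $p_{\bullet*}Ls_{\bullet*}N^w$.

Let $w\ne w_*$ and choose $j$ as in Lemma~\ref{lem-pair}. Put
$B=s_{\bullet*}N^w$. For $j\notin J$ and $J'=J\cup\{j\}$ we have a
commutative square
\[
\begin{CD}
B_J@>>>f_*B_{J'}\\
@V\eta_JVV@VVf_*\eta_{J'}V\\
L_JB_J@>>>f_*L_{J'}B_{J'}.
\end{CD}
\]
We claim that the lower arrow is invertible. The upper arrow is invertible
by Lemmas~\ref{lem-pair}(i) and~\ref{lem-filter}. The lower objects lie in
$\cl_J$, and $q_{J!}$ inverts $\eta_J$. So it suffices to show that
$q_{J!}f_*\eta_{J'}\simeq\bar p_*u_!\eta_{J'}$ is invertible. The source
of $u_!\eta_{J'}$ is $\phi_!\psi^*K$, which lies in the image of
$\bar q^*$ by Lemma~\ref{lem-pair}(ii). So does its target, since
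$u_!u^*$ is a shift. As $\bar q_!u_!\eta_{J'}=q_{J'!}\eta_{J'}$ is
invertible, so is $u_!\eta_{J'}$. This proves the claim. Hence all edges
of $p_{\bullet*}LB$ in direction $j$ are invertible, and its total fibre
vanishes.

The cube for $w_*$ vanishes outside the face $J\ni b$. On this face
$N^{w_*}\simeq g^*N_b^{w_*}$, so
$s_{\bullet*}N^{w_*}\simeq f^*s_{b*}N_b^{w_*}$, where now
$f:\cf_\bullet\to\cf_b$. By Lemma~\ref{lem-face} and \eqref{eq-cc} the
cube on this face is $m_bT_{\cx_b}c_aK$. Now \eqref{eq-tfib} gives
\[
S_\cx m_aK\simeq m_b(\tfib T_{\cx_b}c_aK)[-1-k]=m_bS_{\cx_b}c_aK,
\]
because $\cx_b$ has $k+1$ active factors.

\emph{Proof of \eqref{eq-DS}.} Let $K\in D(\cx)$, $P=Lp_\bullet^*K$ and
$N=s_\bullet^*P$. By proper base change
$\Delta_aT_\cx K\simeq q_{a\sharp}r_{\bullet*}N$. This cube is a repeated
extension of the cubes $q_{a\sharp}r_{\bullet*}N^w$.

Let $w\ne w_*$ and let $j$, $J$, $J'$ be as before. By
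Lemmas~\ref{lem-pair}(i) and~\ref{lem-filter} the edge from $J$ to $J'$
is, up to a shift, $\psi_!(\theta|_{Z^w_{J'}})$, where
$\theta:f^*P_J\to P_{J'}$ is the structure morphism. Both ends of $\theta$
lie in the image of the fully faithful functor $u^*$. So
$\theta\simeq u^*\bar\theta$ for some $\bar\theta$, and the edge is
$\psi_!\phi^*\bar\theta$. We have $\theta\circ f^*\eta_J=\eta_{J'}$. The
functor $q_{J'!}=\bar q_!u_!$ inverts $\eta_{J'}$. It also inverts
$f^*\eta_J$, because $u_!f^*\simeq\bar p^*q_{J!}$. Hence it inverts
$\theta$, that is, $\bar q_!\bar\theta$ is invertible. By
Lemma~\ref{lem-pair}(ii) the edge is invertible, and the total fibre for
$w$ vanishes.

The cube for $w_*$ again vanishes outside the face $J\ni b$. On this face
proper base change and Lemma~\ref{lem-face} give
\[
g_*N^{w_*}\simeq\iota_!\iota^*g_*N\simeq\iota_!\iota^*s_b^*f_*P
\simeq\iota_!\iota^*s_b^*q_b^*\,T_{\cx_b}\Delta_bK.
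\]
Applying $q_{a\sharp}r_{b*}$ and \eqref{eq-cc} we obtain the cube
$c_bT_{\cx_b}\Delta_bK$. As above, \eqref{eq-tfib} yields \eqref{eq-DS}.
\end{proof}

\subsection{Invertibility of the antipode}
\begin{theorem}\label{thm-equiv}
Every functor $S_\cx$ is an equivalence. In particular, for every finite
quiver, every $\alpha\in\NN^I$ and every field $\kk$ the antipode is an
autoequivalence of $D^{b,c}_{G_\alpha}(E_\alpha)$.
\end{theorem}

\begin{proof}
We use induction on $|\Sigma|$. If $\Sigma$ is empty, $S_\cx$ is a shift.
In general $S_\cx$ is a repeated extension of the functors
$m_J\Delta_J[-k-|J|]$. The functor $m_J$ has the right adjoint
$m_J^R=q_{J*}p_J^!$, and $\Delta_J$ has the right adjoint $m_J$. If two
exact functors have right adjoints, so does the fibre of a morphism
between them, namely the cofibre of the adjoint morphism. Therefore
$S_\cx$ has a right adjoint $S'$, which is a repeated extension of the
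functors $m_Jm_J^R[k+|J|]$. Let us check the hypotheses of
Lemma~\ref{lem-criterion} for the family $(\Delta_a)_{a\in\Sigma}$.

Let $a\in\Sigma$ and let $b$ be the complementary element in the same
factor. By induction $\Psi=c_bS_{\cx_b}$ is an equivalence. Passing to
right adjoints in \eqref{eq-Sm} we get
$m_a^RS'\simeq c_a^{-1}S_{\cx_b}^{-1}m_b^R$. By Lemma~\ref{lem-adjoint},
$m_a^R\simeq c_a^{-1}\Delta_b$ and $m_b^R\simeq c_b^{-1}\Delta_a$.
Together with \eqref{eq-DS} this gives
\[
\Delta_bS'\simeq\Psi^{-1}\Delta_a,\qquad
\Delta_aS_\cx\simeq\Psi\Delta_b.
\]
Hence $\Delta_aS_\cx S'\simeq\Delta_a$ and
$\Delta_bS'S_\cx\simeq\Delta_b$. Both $a$ and $b$ run over $\Sigma$, so
hypothesis (i) holds.

Let $\Delta_aC=0$ for all $a$. For $J\ne\emptyset$ the functor $m_J$
factors through $m_a$ with $a\in J$. By adjunction $\Hom(C,m_JK)=0$ for
all $K$. So only $J=\emptyset$ contributes, and
\[
\Hom(C,S_\cx K)\simeq\Hom(C,K[-k]),\qquad
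\Hom(C,S'K)\simeq\Hom(C,K[k]).
\]
This implies hypothesis (ii).
\end{proof}

\subsection{The canonical basis}
Let $Q$ have no loops and let $\kk=\CC$. View a sequence of vertices
$\bi=(i_1,\dots,i_n)$ as a sequence of dimension vectors with sum $\nu$,
and put $Y_\bi=m_\bi\kk[\dim\cf_\bi]$. By the decomposition theorem
\cite{BBD} this is a sum of shifts of simple perverse sheaves. Those which
occur for some $\bi$ form the canonical basis of $H_\nu$ \cite{Lus}.

\begin{corollary}
The functor $S[\eul\nu\nu]$ takes $Y_{(i_1,\dots,i_n)}$ to
$Y_{(i_n,\dots,i_1)}$ and permutes the canonical basis of $H_\nu$. For
$SL(2)$ we have $S\kk\simeq\kk[-n^2]$ in $D^{b,c}_{GL(n)}(pt)$.
\end{corollary}

\begin{proof}
Let $\bi'$ be the reversed sequence. Put $x=\sum_{s<t}\eul{i_s}{i_t}$ and
$y=\sum_{s>t}\eul{i_s}{i_t}$. On $D(\cm_1)$ we have $S=[-1]$. By
\eqref{eq-Sm}, \eqref{eq-kunneth} and induction,
$Sm_\bi\kk\simeq m_{\bi'}\kk[-n-2x]$. Furthermore,
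\[
\dim\cf_\bi=-n-y,\qquad\dim\cf_{\bi'}=-n-x,\qquad\eul\nu\nu=n+x+y.
\]
So $SY_\bi[\eul\nu\nu]\simeq Y_{\bi'}$.

Let a simple perverse sheaf $P$ occur in $Y_\bi$. By
Theorem~\ref{thm-equiv} the object $SP[\eul\nu\nu]$ is indecomposable, so
it equals $P'[e]$ with $P'$ in the canonical basis. By the same theorem
the multiplicity of $P[t]$ in $Y_\bi$ equals that of $P'[t+e]$ in
$Y_{\bi'}$. By the relative hard Lefschetz theorem \cite{BBD} both graded
multiplicities are symmetric about $0$. Hence $e=0$. The map
$P\mapsto P'$ is injective on a finite set, so it is a permutation. For
$SL(2)$ this set has one element.
\end{proof}

On the Grothendieck group we recover Lusztig's theorem that the
anti-automorphism fixing the generators preserves the canonical basis
\cite{Lus}. On other simple perverse sheaves the antipode behaves
differently.

\begin{example}
Let $Q$ be the Kronecker quiver and $\nu=(1,1)$, so that $E=E_\nu=\CC^2$.
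Let $\ell\subset E$ be a line through the origin. The two components of
the flag stack are $[E/G_\nu]$ and $[\{0\}/G_\nu]$. Hence
$m_{1,1}\Delta_{1,1}\kk_\ell=\kk_E[2]\oplus\kk_{\{0\}}$, and there is a
distinguished triangle
\[
\kk_E[2]\oplus\kk_{\{0\}}\to S\kk_\ell[2]\to\kk_\ell[1]\to.
\]
Thus $S\kk_\ell[2]$ is a perverse sheaf on $E$ of length three. It is
indecomposable by Theorem~\ref{thm-equiv}. So $S$ does not preserve
semisimple complexes.
\end{example}

\appendix
\section{Technical results}
\subsection{Sheaves on diagrams of stacks}\label{sec-diag}
Let $\Lambda$ be a finite poset. Let $\cy_\bullet$ be a diagram of stacks
with proper transition morphisms $f:\cy_{J'}\to\cy_J$ for $J\le J'$. The
categories $D(\cy_J)$ and the functors $f^*$ define a cocartesian
fibration over $\Lambda$. It is also cartesian, with transport $f_*$. We
denote by $D(\cy_\bullet)$ its $\infty$-category of sections. An object is
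a family $N_J\in D(\cy_J)$ with coherent structure morphisms
$f^*N_J\to N_{J'}$, or equivalently $N_J\to f_*N_{J'}$, which need not be
invertible. For a constant diagram $\cy$ it is a functor
$\Lambda\to D(\cy)$. Fibres and invertibility of morphisms are determined
termwise.

We use \cite[Proposition~7.3.2.6]{Lur}: a functor between cartesian
fibrations which preserves cartesian edges, and has a left adjoint on each
fibre, has a left adjoint relative to the base. On sections this gives an
adjunction whose functors, unit and counit are computed termwise. By the
dual statement, for a termwise proper morphism of diagrams $g$ the
termwise functor $g^*$ has a termwise right adjoint $g_*$. Base change
morphisms are made of units and counits. So proper base change holds for
diagrams.

\begin{lemma}\label{lem-reflect}
Let $\cl_J\subset D(\cy_J)$ be full reflective subcategories, with
reflections $L_J$, such that $f_*\cl_{J'}\subset\cl_J$. Then the diagrams
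with all terms in the $\cl_J$ form a reflective subcategory of
$D(\cy_\bullet)$, and the reflection $N\to LN$ has terms
$N_J\to L_JN_J$. If $N'$ lies in this subcategory and the terms of a
morphism $N\to N'$ are inverted by the $L_J$, then $LN\simeq N'$.
\end{lemma}

\begin{proof}
The $\cl_J$ span a cartesian subfibration, and its inclusion preserves
cartesian edges. Apply the result quoted above. In the last claim
$LN\to LN'\simeq N'$ is termwise invertible.
\end{proof}

\begin{lemma}\label{lem-filter}
Let $\emptyset=\cy_\bullet^{\le0}\subset\dots\subset
\cy_\bullet^{\le r}=\cy_\bullet$ be closed subdiagrams, and put
$\cy_J^t=\cy_J^{\le t}\setminus\cy_J^{\le t-1}$. Every
$N\in D(\cy_\bullet)$ is functorially a repeated extension of diagrams
$N^t$, where $N^t_J$ is $N_J|_{\cy^t_J}$ extended by zero. If $f$
restricts to an isomorphism $\cy^t_{J'}\to\cy^t_J$, then
$N^t_J\to f_*N^t_{J'}$ is the restriction of $f^*N_J\to N_{J'}$ to
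$\cy^t_{J'}\simeq\cy^t_J$, extended by zero.
\end{lemma}

\begin{proof}
Let $i_t$ be the inclusion of $\cy_\bullet^{\le t}$. Put
$N^{\le t}=i_{t*}i_t^*N$ and $N^t=\fib(N^{\le t}\to N^{\le t-1})$. This
gives the first claim. In the second, both $N^t_J$ and
$f_*N^t_{J'}=f_!N^t_{J'}$ are extensions by zero from $\cy_J^t$. So the
morphism is determined by its restriction to $\cy_J^t$. There
$N_J^{\le t-1}$ and $f_*N_{J'}^{\le t-1}$ vanish, and we may replace $N^t$
with $N^{\le t}$. Since
$f^{-1}(\cy^t_J)\cap\cy_{J'}^{\le t}=\cy_{J'}^t$, the claim follows from
base change.
\end{proof}

\subsection{The right adjoint of multiplication}
The following consequence of Braden's theorem is well known. We include it
to fix the shifts.

\begin{lemma}\label{lem-adjoint}
The right adjoint of $m_a$ is $c_a^{-1}\Delta_b$.
\end{lemma}

\begin{proof}
Consider a component $[E/G]$ of $\cx$. In the chosen factor decompose the
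underlying graded space into summands of dimensions $\alpha$ and $\beta$,
where $|\alpha|=a$. Scaling the first summand gives a cocharacter of $G$,
with centralizer $G^0$ and opposite parabolic subgroups $P^\pm$. The
corresponding components of $\cf_a$ and $\cf_b$ are $[E^+/P^+]$ and
$[E^-/P^-]$, with morphisms $p^\pm$ to $[E/G]$ and $q^\pm$ to $[E^0/G^0]$.

The morphisms $\rho^\pm:[E^\pm/G^0]\to[E^\pm/P^\pm]$ are bundles of affine
spaces of the same dimension $d$. So $\rho_*\rho^!\simeq[2d]$ and
$\rho_!\rho^*\simeq[-2d]$. The morphism $e:[E/G^0]\to[E/G]$ is smooth of
relative dimension $2d$, so $e^!\simeq e^*[4d]$. We have
$p^\pm\rho^\pm=ei^\pm$ and $q^\pm\rho^\pm=\pi^\pm$. By \ref{sec-braden},
\[
q^+_*p^{+!}\simeq\pi^+_*i^{+!}e^*[2d]\simeq\pi^-_!i^{-*}e^*[2d]
\simeq q^-_!p^{-*}.
\]
The first functor is right adjoint to $m_{(\alpha,\beta)}$. The last one
is $c_{\alpha,\beta}^{-1}\Delta_{(\beta,\alpha)}$, because
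$c_{\alpha,\beta}$ and $\Delta_{(\beta,\alpha)}$ have the same weight.
\end{proof}

\subsection{A criterion for equivalence}
In the next lemma no compatibility is required between the given
isomorphisms and the adjunction.

\begin{lemma}\label{lem-criterion}
Let $\Delta_a:\cc\to\cc_a$ be a family of exact $\kk$-linear functors
between triangulated categories with finite-dimensional $\Hom$ spaces. Let
$S$ be an exact $\kk$-linear endofunctor of $\cc$ with a right adjoint
$S'$. Assume that for $T=S'S$ and for $T=SS'$, and for all objects $K$,
\begin{enumerate}
\item[(i)] $\Delta_aTK\simeq\Delta_aK$ for all $a$;
\item[(ii)] $\Hom(C,TK)\simeq\Hom(C,K)$ whenever $\Delta_aC=0$ for all
$a$.
\end{enumerate}
Then $S$ is an equivalence.
\end{lemma}

\begin{proof}
Let $T=S'S$ and let $C$ be the cone of the unit $\eta:K\to TK$. By the
triangle identity $S\eta$, and hence $T\eta$, is a split monomorphism. So
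\[
TTK\simeq TK\oplus TC.
\]
By (i) we get $\Delta_aK\simeq\Delta_aK\oplus\Delta_aC$. Comparing the
dimensions of the endomorphism algebras we find $\Delta_aC=0$ for all $a$.
Now (ii) gives $\Hom(C,K)\simeq\Hom(C,K)\oplus\Hom(C,C)$, whence $C=0$. So
the unit is invertible.

For $T=SS'$ let $C$ be the fibre of the counit $\epsilon:TK\to K$. Then
$T\epsilon$ is a split epimorphism, so again $TTK\simeq TK\oplus TC$, and
the same argument gives $C=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ach} P.~N.~Achar, \emph{Perverse sheaves and applications to
representation theory}, Math. Surveys Monogr. 258, Amer. Math. Soc., 2021.

\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux
pervers}, Ast\'erisque 100 (1982).

\bibitem{BL} J.~Bernstein and V.~Lunts, \emph{Equivariant sheaves and
functors}, Lecture Notes in Math. 1578, Springer, 1994.

\bibitem{Bra} T.~Braden, \emph{Hyperbolic localization of intersection
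cohomology}, Transform. Groups 8 (2003), 209--216.

\bibitem{BH} C.~Bu and L.~Hennecart, \emph{Mackey formulas for smooth
stacks}, arXiv:2610.29970.

\bibitem{CR} M.~Cabanes and J.~Rickard, \emph{Alvis--Curtis duality as an
equivalence of derived categories}, in: Modular representation theory of
finite groups, de Gruyter, 2001, 157--174.

\bibitem{CF} L.~Crane and I.~B.~Frenkel, \emph{Four-dimensional
topological quantum field theory, Hopf categories, and the canonical
bases}, J. Math. Phys. 35 (1994), 5136--5154.

\bibitem{DL} P.~Deligne and G.~Lusztig, \emph{Duality for representations
of a reductive group over a finite field}, J. Algebra 74 (1982), 284--291.

\bibitem{Dyc} T.~Dyckerhoff, \emph{Higher categorical aspects of Hall
algebras}, arXiv:1505.06940.

\bibitem{DW} T.~Dyckerhoff and P.~Wedrich, \emph{Perverse schobers of
Coxeter type $\mathbb A$}, arXiv:2504.08496.

\bibitem{FLX} J.~Fang, Y.~Lan and J.~Xiao, \emph{The parity of Lusztig's
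restriction functor and Green's formula}, arXiv:2108.12595.

\bibitem{GGK} A.~Gal, E.~Gal and K.~Kremnizer, \emph{Hall categories and
KLR categorification}, arXiv:1810.06960.

\bibitem{Gre} J.~A.~Green, \emph{Hall algebras, hereditary algebras and
quantum groups}, Invent. Math. 120 (1995), 361--377.

\bibitem{HM} C.~Heyer and L.~Mann, \emph{6-functor formalisms and smooth
representations}, arXiv:2410.13038.

\bibitem{Kho} M.~Khovanov, \emph{NilCoxeter algebras categorify the Weyl
algebra}, arXiv:math/9906166.

\bibitem{LZ} Y.~Liu and W.~Zheng, \emph{Enhanced six operations and base
change theorem for higher Artin stacks}, arXiv:1211.5948.

\bibitem{Lur} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Lus} G.~Lusztig, \emph{Introduction to quantum groups}, Progr.
Math. 110, Birkh\"auser, 1993.

\bibitem{Lyu} V.~Lyubashenko, \emph{The triangulated Hopf category
$n_+SL(2)$}, arXiv:math/9904108, version of March 2001.

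\bibitem{Lyu2} V.~Lyubashenko, \emph{Operations and isomorphisms in a
triangulated Hopf category}, Methods Funct. Anal. Topology 5 (1999).

\bibitem{Lyu3} V.~Lyubashenko, \emph{Coherence isomorphisms for a Hopf
category}, in: Noncommutative structures in mathematics and physics,
Kluwer, 2001.

\bibitem{Pen} M.~D.~Penney, \emph{The universal Hall bialgebra of a double
$2$-Segal space}, arXiv:1711.10194.

\bibitem{SX} C.~Shen and J.~Xiao, \emph{The iterated geometric Green's
formula}, arXiv:2606.17928.

\bibitem{Tak} M.~Takeuchi, \emph{Free Hopf algebras generated by
coalgebras}, J. Math. Soc. Japan 23 (1971), 561--582.

\bibitem{Wil} G.~Williamson, \emph{Singular Soergel bimodules}, Int. Math.
Res. Not. (2011), no.~20, 4555--4632.

\bibitem{XXZ} J.~Xiao, F.~Xu and M.~Zhao, \emph{Ringel--Hall algebras
beyond their quantum groups I: Restriction functor and Green's formula},
arXiv:1609.03678.

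\bibitem{YD} A.~Yom Din, \emph{On the Deligne--Lusztig involution for
character sheaves}, arXiv:1810.03295.
\end{thebibliography}
\end{document}
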